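\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B_d}
\newcommand{\pB}{\partial\mathbb B_d}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Pd}{\mathcal P_d}
\newcommand{\Ber}{\mathfrak B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{{\Large\bf The Finite Defect Problem for Bergman and Hardy Modules
over the Unit Ball}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the finite defect problem for the Bergman module over the unit ball
of $\C^d$, $d\ge2$: a nonzero submodule has a defect operator of finite rank
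if and only if it has finite codimension. This was known for submodules
generated by polynomials, and here nothing is assumed about generators or
boundary behaviour. The proof computes the rank of the defect space over the
algebra of holomorphic Lipschitz functions. For the Hardy module the same
method shows that the defect space is smooth up to one scalar factor. We then
construct, for every $d\ge3$, Hardy submodules of finite defect which are not
inner multiples of finite-codimensional submodules.
\end{abstract}

\noindent{\bf Key Words:} Hilbert modules; Bergman module; Hardy module;
defect operator; finite defect problem.

\section{Introduction}

Let $\Pd=\C[z_1,\dots,z_d]$, and let $H$ be a Hilbert space of holomorphic
functions on the unit ball $\B$ on which $\Pd$ acts by bounded multiplication
operators. A submodule of $H$ is a closed subspace invariant under this action.
In his work on the curvature invariant, Arveson \cite{Ar} asked which
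submodules of the Drury-Arveson module $H^2_d$ have a defect operator of finite
rank. For $d\ge2$, Guo \cite{Gu} showed that the nonzero ones are exactly those
of finite codimension; see also Fang \cite{Fa}. Recently, Wang, Zhang and Zhu
\cite{WZZ2} answered the question for all regular unitarily invariant complete
Nevanlinna-Pick kernels.

The Bergman module $L^2_a(\B)$ and the Hardy module $H^2(\B)$, $d\ge2$, lie
outside that class. Their finite defect problem was taken up by Guo in
\cite{Gu2}; see also \cite[Section 1]{WZZ1}. Submodules of finite codimension
have finite defect. In the Hardy module, so do their multiples by inner
functions. The problem is whether there are any others.

\begin{Problem}\label{prob}
Let $d\ge2$.
\begin{itemize}
\item[(a)] Does every nonzero submodule of $L^2_a(\B)$ of finite defect have
finite codimension?
\item[(b)] Is every nonzero submodule of $H^2(\B)$ of finite defect of the form
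$\eta\N$, with $\eta$ inner and $\N$ a submodule of finite codimension?
\end{itemize}
\end{Problem}

The closest earlier result is the following.

\begin{thm}[Guo \cite{Gu2}]\label{guo}
For $d\ge2$, a nonzero submodule of $L^2_a(\B)$ or $H^2(\B)$ which is generated
by polynomials has finite defect if and only if it has finite codimension.
\end{thm}

Related work includes Chavan and Kumari \cite{CK} on graded submodules, and
Yang and Zhu \cite{YZ} on the Bergman space of the disc. To our knowledge,
Problem \ref{prob} has remained open for general submodules. Two tools of the
Nevanlinna-Pick theory are missing here. The defect operator is not positive,
so its terms may cancel, and a submodule need not contain any nonzero
multiplier. We answer (a) affirmatively for all $d\ge2$, and (b) negatively for
all $d\ge3$.

\medskip
\noindent{\bf 1.1 The modules and their defect operators.}
Let $\sigma$ and $v$ be the normalized surface and volume measures. Put
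$\mu_d=\sigma$, and for $\nu>d$ let $\mu_\nu$ be the probability measure
proportional to $(1-|z|^2)^{\nu-d-1}dv$. The closure $H_\nu$ of $\Pd$ in
$L^2(\mu_\nu)$ has the reproducing kernel
$$
K(z,w)=K_w(z)=\rho(z,w)^{-\nu},\qquad \rho(z,w)=1-\ip zw .
$$
Thus $H_d=H^2(\B)$ and $H_{d+1}=L^2_a(\B)$. Write
$\rho(z,w)^\nu=\sum_\alpha c_\alpha z^\alpha\bar w^\alpha$. If $P$ is the
orthogonal projection onto a submodule $\M$, the \emph{defect operator} is
$$
D_\M=\sum_{m\ge0}\ \sum_{|\alpha|=m}c_\alpha M_{z^\alpha}PM_{z^\alpha}^* .
$$
The series converges in norm, because $(M_{z_1},\dots,M_{z_d})$ is a row
contraction and $\sum_m|\binom\nu m|<\infty$. The operator $D_\M$ is
self-adjoint with range in $\M$, and
\begin{equation}\label{defectfn}
D(z,w):=\ip{D_\M K_w}{K_z}=\rho(z,w)^\nu\ip{PK_w}{K_z}.
\end{equation}
We say that $\M$ has \emph{finite defect} if $D_\M$ has finite rank.

\medskip
\noindent{\bf 1.2 The coefficient algebra.}
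Our starting point is an idea of \cite{WZZ1,WZZ2}. There the Euler
characteristic is treated as the rank of the module generated by the defect
space, and it is compared with the fiber dimension by means of cofactors. The
point of \cite{WZZ2} is that the outcome depends on the algebra of
coefficients, so one should choose an algebra in which enough relations can be
found. For Nevanlinna-Pick spaces the multiplier algebra does this. We use
$$
\R_N=\{f\in\operatorname{Hol}(\B):\ \partial^\gamma f\text{ is bounded for }
|\gamma|\le N\},\qquad N\ge1 .
$$
This is an integral domain whose elements are Lipschitz on $\overline{\B}$.
The relations come from iterated commutators of Toeplitz operators with the
coordinate functions. These have coefficients in $\R_N$, however irregular the
submodule is.

\medskip
\noindent{\bf 1.3 Main results.}
The first theorem solves Problem \ref{prob}(a). It also covers the weights
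between the Hardy and Bergman modules.

\begin{thm}\label{main}
Let $d\ge2$.
\begin{itemize}
\item[(1)] A nonzero submodule of $L^2_a(\B)$ has finite defect if and only if
it has finite codimension.
\item[(2)] For $d<\nu<d+1$, the only nonzero submodule of $H_\nu$ of finite
defect is $H_\nu$.
\end{itemize}
\end{thm}

In the Hardy module, the defect space still has rank one over $\R_N$.

\begin{thm}\label{hardy1}
Let $\M\subset H^2(\B)$ be a nonzero submodule of finite defect, and let
$N\ge1$. There are $a_1,\dots,a_n\in\R_N$, signs $\varepsilon_i$ and a
meromorphic function $G$ such that $Ga_1,\dots,Ga_n$ form a basis of
$\operatorname{ran}D_\M$ and generate $\M$, and
$|G|^2\sum_i\varepsilon_i|a_i|^2=1$ almost everywhere on $\pB$.
\end{thm}

The factor $G$, however, cannot always be taken inner.

\begin{thm}\label{hardy2}
Let $d\ge3$ and $2\le k\le d-1$. Then $H^2(\B)$ contains
\begin{itemize}
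\item[(1)] a submodule generated by one zero-free function, whose defect
operator has rank $d+1$, and which is not similar to any submodule of finite
codimension;
\item[(2)] a submodule of finite defect whose common zero set is
$\{z\in\B:z_1=\dots=z_k=0\}$.
\end{itemize}
Neither is an inner multiple of a submodule of finite codimension.
\end{thm}

\begin{rem}
We do not treat the weights $\nu>d+1$, where Lemma \ref{growth} fails. We make
no claim about Problem \ref{prob}(b) for $d=2$.
\end{rem}

The paper is arranged as follows. Section 2 studies the relations among defect
vectors over $\R_N$. Section 3 uses them to continue the kernel of a Bergman
quotient module across a point of the sphere. Theorem \ref{main} is proved in
Section 4, and Theorems \ref{hardy1} and \ref{hardy2} in Section 5.

\section{The defect space over the algebra $\R_N$}

In this section $d\le\nu\le d+1$, $\mu=\mu_\nu$, and $\M$ is a nonzero
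submodule of $H_\nu$ of finite defect. The spectral theorem gives a row
$F=(f_1,\dots,f_n)$ of linearly independent functions in $\M$ and a diagonal
matrix $J$ with entries $\varepsilon_i=\pm1$ such that
\begin{equation}\label{FJF}
D(z,w)=F(z)JF(w)^*,\qquad PK_w=K_w\,FJF(w)^* .
\end{equation}
Let $k_z=K_z/\|K_z\|$. Then $D(z,z)=\|Pk_z\|^2\in[0,1]$. We denote the Berezin
transform by $\Ber u(z)=\int u|k_z|^2d\mu$, and apply it to matrices entry by
entry. The aim of the section is the following proposition.

\begin{prop}\label{present}
Let $N\ge1$. After reordering the $f_i$, there are $1\le j\le n$, a nonzero
$\delta\in\R_N$ and a $j\times n$ matrix $A=(\delta I_j,\ *)$ over $\R_N$ such
that, with $F'=(f_1,\dots,f_j)$,
\begin{align}
\delta F&=F'A,\label{dF}\\
A(z)&=A(z)J\,\Ber(F^*F)(z),\qquad z\in\B.\label{star}
\end{align}
\end{prop}

For the proof, define for $g\in\M$ and $\alpha\in\mathbb N^d$ the holomorphic
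columns
$$
X_\alpha g(z)=\int JF(\zeta)^*g(\zeta)\,(\zeta-z)^\alpha K(z,\zeta)\,d\mu(\zeta),
\qquad X=X_0 .
$$
By \eqref{FJF}, $F(z)Xg(z)=\ip g{PK_z}=g(z)$. Applying this to
$(\cdot-z)^\alpha g\in\M$ gives
\begin{equation}\label{rel}
F\,X_\alpha g=0,\qquad g\in\M,\ \alpha\ne0 .
\end{equation}
Every function holomorphic near $\overline{\B}$ is a uniform limit of
polynomials on $\overline{\B}$, and so it multiplies $\M$ into itself. In
particular $f_iK_z\in\M$, and $\ip{PK_w}{f_iK_z}=\overline{f_i(w)}K(z,w)$. That
is,
\begin{equation}\label{XPK}
X(PK_w)=K_w\,JF(w)^* .
\end{equation}

\begin{lem}\label{smooth}
If $|\alpha|\ge2(\nu+N)$ and $g\in\M$, then the entries of $X_\alpha g$ belong
to $\R_N$.
\end{lem}

\begin{proof}
On the closed ball, $|\zeta-z|^2\le2|\rho(z,\zeta)|\le4$. A $z$-derivative of
$(\zeta-z)^\alpha\rho(z,\zeta)^{-\nu}$ of order at most $N$ is therefore a sum
of terms dominated by $C|\rho(z,\zeta)|^{(|\alpha|-a)/2-\nu-b}$ with
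$a+b\le N$. The exponent is nonnegative, so these derivatives are bounded.
Since $|F||g|\in L^1(\mu)$, the lemma follows.
\end{proof}

We shall use the Forelli-Rudin estimates \cite[Proposition 1.4.10]{Ru}: for
$c>0$ and $t>-1$,
\begin{equation}\label{FR}
\int_{\pB}\frac{d\sigma(\xi)}{|\rho(z,\xi)|^{d+c}}+
\int_{\B}\frac{(1-|w|^2)^t\,dv(w)}{|\rho(z,w)|^{d+1+t+c}}
\le\frac{C}{(1-|z|^2)^{c}} .
\end{equation}

\begin{lem}\label{growth}
If $0\le u\in L^1(\mu)$, then
$\displaystyle\lim_{r\to1^-}(1-r)\int_{\pB}\Ber u(r\xi)\,d\sigma(\xi)=0$.
\end{lem}

\begin{proof}
We have $|k_z(\zeta)|^2=(1-|z|^2)^\nu|\rho(z,\zeta)|^{-2\nu}$. By Fubini's
theorem and \eqref{FR}, the expression under the limit is at most
$$
C(1-r)^{d+1-\nu}\int u(\zeta)\Big(\frac{1-r}{1-r|\zeta|}\Big)^{2\nu-d}d\mu(\zeta).
$$
The fraction is at most $1$. If $\nu<d+1$, the factor in front tends to $0$. If
$\nu=d+1$, then $\mu$ is carried by the open ball, and the integral tends to
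$0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{present}]
\emph{Step 1. Construction of $A$.} Fix an integer $m\ge2(\nu+N)$. By Lemma
\ref{smooth}, the columns $X_\alpha g$ with $g\in\M$ and $|\alpha|=m$ lie in
$\R_N^n$. Choose among them a maximal family which is linearly independent over
$\R_N$, and let $n-j$ be its size. After reordering the $f_i$, the family forms
a matrix $\binom{W'}{W''}$ in which $W''$ is square and $\delta=\det W''\ne0$.
Put
$$
A=(\delta I_j,\ -W'\operatorname{adj}W'').
$$
(If $j=n$, take $\delta=1$ and $A=I_n$.) Then $A$ annihilates the chosen
columns, and by maximality
\begin{equation}\label{top}
AX_\alpha g=0,\qquad g\in\M,\ |\alpha|=m .
\end{equation}
Write $F=(F',F'')$. By \eqref{rel}, $F'W'+F''W''=0$, and multiplying by
$\operatorname{adj}W''$ gives \eqref{dF}. Since $F\ne0$, we have $j\ge1$.

\emph{Step 2. $AX_\alpha g=0$ whenever $g\in\M$ and $1\le|\alpha|\le m$.} We
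argue by downward induction from \eqref{top}. Suppose that the assertion holds
for multi-indices of length $k+1$, and fix $z\in\B$. A function $h$ holomorphic
near $\overline{\B}$ can be written as
$h(\zeta)=h(z)+\sum_i(\zeta_i-z_i)h_i(\zeta)$, with $h_i$ holomorphic near
$\overline{\B}$. Since $h_ig\in\M$,
\begin{equation}\label{module}
A(z)X_\alpha(hg)(z)=h(z)A(z)X_\alpha g(z),\qquad|\alpha|=k .
\end{equation}
Let $k\ge1$, fix $g$, and set
$$
y_\alpha=AX_\alpha g,\qquad
\Psi(z)=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\bar z^\alpha y_\alpha(z).
$$
Use \eqref{module} with $h(\zeta)=\big((1-|z|^2)/\rho(\zeta,z)\big)^{\nu+k}$,
which satisfies $h(z)=1$. We obtain
$$
\Psi(z)=(1-|z|^2)^kA(z)J\int F^*g\,
\Big(\frac{\ip{\zeta-z}{z}}{\rho(\zeta,z)}\Big)^k|k_z|^2\,d\mu(\zeta).
$$
Here $|\ip{\zeta-z}z|=|1-|z|^2-\rho(\zeta,z)|\le3|\rho(\zeta,z)|$. Hence
$|\Psi(z)|\le C(1-|z|)\Ber(|F||g|)(z)$, and Lemma \ref{growth} gives
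$$
\lim_{r\to1^-}\int_{\pB}|\Psi(r\xi)|\,d\sigma(\xi)=0 .
$$
Let $y_{\alpha,l}$ be the homogeneous part of degree $l$ of the holomorphic
function $y_\alpha$, and put
$\Psi_l(z)=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\bar z^\alpha y_{\alpha,l}(z)$.
Then $\Psi(re^{i\theta}\xi)=\sum_lr^{l+k}e^{i(l-k)\theta}\Psi_l(\xi)$. Taking
Fourier coefficients in $\theta$, we get
$$
r^{l+k}\int_{\pB}|\Psi_l|\,d\sigma\le\int_{\pB}|\Psi(r\xi)|\,d\sigma(\xi).
$$
So $\Psi_l$ vanishes on $\pB$, and on $\C^d$ by homogeneity. It is a polynomial
in $z$ and $\bar z$, and therefore every $y_{\alpha,l}$ is zero. This completes
the induction.

\emph{Step 3. Proof of \eqref{star}.} By Step 2, \eqref{module} also holds for
$k=0$. The choice $h=K_z/K(z,z)$ gives
$$
A(z)Xg(z)=A(z)J\,\Ber(F^*g)(z),\qquad g\in\M .
$$
Now apply \eqref{module} with $h=K_w$ and $g=FJF(w)^*$, so that $hg=PK_w$. By
\eqref{XPK},
$$
K(z,w)A(z)JF(w)^*=K(z,w)A(z)J\,\Ber(F^*F)(z)\,JF(w)^* .
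$$
The vectors $JF(w)^*$, $w\in\B$, span $\C^n$, because the $f_i$ are linearly
independent. This proves \eqref{star}.
\end{proof}

\section{Continuation of the quotient module across the sphere}

We keep the notation of Section 2 and now assume that $d<\nu\le d+1$. Let
$\M^\perp=H_\nu\ominus\M$, and let $Q$ be the orthogonal projection of
$L^2(\mu)$ onto $\M^\perp$. It is the integral operator with kernel
\begin{equation}\label{q}
q(z,w)=\ip{QK_w}{QK_z}=K(z,w)\big(1-D(z,w)\big).
\end{equation}

\begin{prop}\label{cont}
There is an open ball $\Omega$, centred at a point $\xi_0\in\pB$, such that
$q(z,w)$ extends to $(\B\cup\Omega)\times(\B\cup\Omega)$, holomorphically in
$z$ and antiholomorphically in $w$.
\end{prop}

We need two lemmas. Take $A$ and $\delta$ from Proposition \ref{present} with
$N=1$.

\begin{lem}\label{bounded}
There are $\xi_0\in\pB$ and an open ball $U$ centred at $\xi_0$ such that
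$A(\xi_0)\ne0$ and $F$ is bounded on $U\cap\B$.
\end{lem}

\begin{proof}
The matrix $b=\Ber(F^*F)(z)$ is positive semidefinite, and
$\|b\|\le\Ber(|F|^2)(z)$. By \eqref{star}, $AJA^*=AJbJA^*\ge0$ at $z$, and
$$
|\delta|^2I_j\le AA^*=AJb^2JA^*\le\|b\|\,AJA^* .
$$
Let $\lambda$ be the least eigenvalue of $AJA^*$. It is a nonnegative Lipschitz
function on $\overline{\B}$, and $|\delta|^2\le\lambda\,\Ber(|F|^2)$ on $\B$.
If $\xi$ belongs to $Z=\{\xi\in\pB:\lambda(\xi)=0\}$, then
$\lambda(r\xi)\le C(1-r)$. By Lemma \ref{growth},
$$
\int_Z|\delta|^2d\sigma=\lim_{r\to1^-}\int_Z|\delta(r\xi)|^2d\sigma(\xi)=0 .
$$
A nonzero function in the ball algebra is nonzero almost everywhere on $\pB$.
Hence $\sigma(Z)=0$, and we can choose $\xi_0$ with $\delta(\xi_0)\ne0$ and
$\lambda(\xi_0)>0$. By \eqref{dF},
$$
\lambda|F'|^2\le F'AJA^*F'^*=|\delta|^2D(z,z)\le|\delta|^2 .
$$
Thus $F'$ is bounded near $\xi_0$, and so is $F=F'A/\delta$.
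\end{proof}

\begin{lem}\label{limit}
$D(z,z)\to1$ as $z\to\xi_0$ in $\B$.
\end{lem}

\begin{proof}
Let $z_l\to\xi_0$. It suffices to prove the assertion along a subsequence. Let
$\varphi_l$ be the involutive automorphism of $\B$ which exchanges $0$ and
$z_l$. Recall that
$$
\int u\circ\varphi_l\,d\mu=\int u|k_{z_l}|^2d\mu,\qquad
\Ber(u\circ\varphi_l)=(\Ber u)\circ\varphi_l .
$$
The identity $\rho(\varphi_l(\zeta),z_l)=(1-|z_l|^2)/\rho(\zeta,z_l)$ shows
that $\varphi_l\to\xi_0$ locally uniformly. By Lemma \ref{bounded} and Montel's
theorem, we may assume that $F\circ\varphi_l$ converges locally uniformly to a
bounded holomorphic row $\Phi$. The functions $F\circ\varphi_l$ are uniformly
bounded on the sets $\varphi_l^{-1}(U\cap\B)$, while
$$
\int_{\varphi_l^{-1}(\B\setminus U)}|F\circ\varphi_l|^2d\mu
=\int_{\B\setminus U}|F|^2|k_{z_l}|^2d\mu\longrightarrow0 .
$$
Since $\mu$ is carried by $\B$, it follows that $F\circ\varphi_l\to\Phi$ in
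$L^2(\mu)$.

Put $A_0=A(\xi_0)$. Evaluating \eqref{star} at $\varphi_l(w)$ and passing to
the limit, we find that $\Ber(A_0J\Phi^*\Phi-A_0)(w)=0$ for all $w\in\B$. The
Berezin transform is injective on $L^\infty(\mu)$: if $\Ber u=0$, then
polarization gives $\int u\zeta^\alpha\bar\zeta^\beta d\mu=0$ for all
$\alpha,\beta$. Hence $A_0=A_0J\Phi^*\Phi$ everywhere on $\B$.

In particular $A_0=x\Phi(0)$, where the column $x=A_0J\Phi(0)^*$ is nonzero
because $A_0\ne0$. Multiplying on the right by $J\Phi(0)^*$ gives
$x=x\,\Phi(0)J\Phi(0)^*$. Therefore
$\lim_lD(z_l,z_l)=\Phi(0)J\Phi(0)^*=1$.
\end{proof}

The remaining argument is spectral. For the relation between the spectrum of a
quotient module and analytic continuation in one variable, compare \cite{Su}.

\begin{proof}[Proof of Proposition \ref{cont}]
Given $\epsilon>0$, use Lemma \ref{limit} to choose a ball $V\subset U$ centred
at $\xi_0$ with $1-D(z,z)\le\epsilon$ on $V\cap\B$. For $z,w\in V\cap\B$, Lemma
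\ref{bounded} and the Cauchy-Schwarz inequality give, respectively,
$$
|q(z,w)|\le\frac{C}{|\rho(z,w)|^{\nu}},\qquad
|q(z,w)|\le\frac{\epsilon}{(1-|z|^2)^{\nu/2}(1-|w|^2)^{\nu/2}} .
$$
Here and below $C$ does not depend on $\epsilon$. Put $\gamma=(\nu-d)/4$ and
$\theta=2\gamma/\nu\in(0,1)$. A weighted geometric mean of the two bounds is
$$
|q(z,w)|\le C\epsilon^\theta|\rho(z,w)|^{2\gamma-\nu}
(1-|z|^2)^{-\gamma}(1-|w|^2)^{-\gamma}.
$$
By \eqref{FR} with $t=\gamma-1$ and $c=\gamma$,
$$
\int_{V\cap\B}|q(z,w)|(1-|w|^2)^{-2\gamma}d\mu(w)
\le C\epsilon^\theta(1-|z|^2)^{-2\gamma},\qquad z\in V\cap\B .
$$
Let $\chi$ denote multiplication by the indicator function of $V\cap\B$.
Schur's test gives $\|Q\chi\|^2=\|\chi Q\chi\|\le C\epsilon^\theta$. Fix
$\epsilon$ so that $\|Q\chi\|\le1/2$.

Let $S_i=QM_{z_i}|_{\M^\perp}$ and $S(w)=\sum_i\bar w_iS_i$. The polynomial
$u(z)=(1+\ip z{\xi_0})/2$ satisfies $|u|\le1$ on $\B$ and $|u|\le\tau<1$ on
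$\B\setminus V$. For $g\in\M^\perp$ and $l\ge1$,
$$
\Big\|\Big(\frac{I+S(\xi_0)}2\Big)^lg\Big\|=\|Q(u^lg)\|
\le\|Q\chi u^lg\|+\|(1-\chi)u^lg\|\le\Big(\frac12+\tau^l\Big)\|g\| .
$$
So $(I+S(\xi_0))/2$ has spectral radius less than $1$, and the spectrum of
$S(\xi_0)$ does not meet $[1,\infty)$. By upper semicontinuity of the spectrum,
the same is true of $S(w)$ for all $w$ in a ball $\Omega$ centred at $\xi_0$.
For $w\in\B$, the binomial series gives
$$
QK_w=(I-S(w))^{-\nu}Q1 .
$$
The right side, defined by the holomorphic functional calculus, is
antiholomorphic on $\B\cup\Omega$. The proposition now follows from \eqref{q}.
\end{proof}

\section{The finite defect problem: the Bergman case}

In this section $d\ge2$, and we prove Theorem \ref{main}. A \emph{kernel} on a
domain $\Omega$ will mean a function $R(z,w)$ on $\Omega\times\Omega$ which is
holomorphic in $z$ and antiholomorphic in $w$. It has \emph{finite rank} if the
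functions $R(\cdot,w)$ span a finite-dimensional space. In that case $R$ is a
finite sum $\sum g_i(z)\overline{h_i(w)}$ with $g_i,h_i$ holomorphic. Finite
rank is equivalent to the vanishing of all determinants $\det[R(z_i,w_l)]$ of
some fixed size, so it is preserved by analytic continuation.

We have to divide a kernel of finite rank by $\rho$. For this we return to the
coefficient ring $\Pd$. The first lemma is a variant of Kronecker's rationality
criterion. The second uses Segre hyperplanes, as is customary in the theory of
proper maps between balls \cite{Fo}.

\begin{lem}\label{hyper}
Let $\Omega\subset\C^d$ be an open ball, and let
$g_1,\dots,g_r\in\operatorname{Hol}(\Omega)$ be linearly independent over
$\Pd$. Fix $z_0\in\Omega$ and $m\in\mathbb N$. All but finitely many complex
hyperplanes $L$ through $z_0$ have the following property: if $p_i\in\Pd$,
$\deg p_i\le m$ and $\sum_ip_ig_i=0$ on $L\cap\Omega$, then every $p_i$
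vanishes on $L$.
\end{lem}

\begin{proof}
We may assume that $z_0=0$. Let $g_{i,s}$ be the homogeneous part of $g_i$ of
degree $s$, with $g_{i,s}=0$ for $s<0$. For $y\in\C^d$, the identity
$\sum_{i}\sum_{l=0}^mx_{il}t^lg_i(ty)=0$ on the disc $\{t:ty\in\Omega\}$ is
equivalent to the linear system
\begin{equation}\label{system}
\sum_{i=1}^r\sum_{l=0}^mx_{il}\,g_{i,s-l}(y)=0,\qquad s=0,1,2,\dots
\end{equation}

We claim that \eqref{system} has no nonzero solution with $x_{il}\in\C[y]$.
Given a solution, let $x_{il}^{(e)}$ be its homogeneous parts, and put $y=z/t$.
Then
$$
\sum_{i,l,e}t^{l-e}x^{(e)}_{il}(z)g_i(z)=0,\qquad z\in\Omega,\ t\ne0 .
$$
Comparing powers of $t$ and using the independence of the $g_i$, we get
$\sum_lx_{il}^{(l-s)}=0$ for every $i$ and every $s\in\mathbb Z$. The terms of
this sum have different degrees, so they all vanish. This proves the claim.

Consequently, some minor $\Theta(y)$ of size $r(m+1)$ of \eqref{system} is a
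nonzero polynomial. It vanishes identically on only finitely many hyperplanes.
Let $L$ be any other hyperplane through $0$, and suppose that $\sum p_ig_i=0$
on $L\cap\Omega$. If $y\in L$ and $\Theta(y)\ne0$, the coefficients of the
polynomials $t\mapsto p_i(ty)$ solve \eqref{system}, and so $p_i(y)=0$. Such
points $y$ are dense in $L$.
\end{proof}

\begin{lem}\label{divide}
Let $R$ be a kernel on an open ball $\Omega$ centred at a point of $\pB$. If
$\rho R$ has finite rank, then so does $R$.
\end{lem}

\begin{proof}
Write $\rho R=\sum g_i(z)\overline{h_i(w)}$. Choose maximal subfamilies
$g_1,\dots,g_r$ and $h_1,\dots,h_s$ which are linearly independent over $\Pd$.
Clearing denominators, we obtain nonzero $p_1,p_2\in\Pd$ and polynomials
$C_{il}$ in $2d$ variables with
\begin{equation}\label{clear}
p_1(z)\overline{p_2(w)}\,\rho(z,w)R(z,w)
=\sum_{i=1}^r\sum_{l=1}^sg_i(z)\,C_{il}(z,\bar w)\,\overline{h_l(w)} .
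\end{equation}
Let $\Sigma=\{(z,w)\in\Omega\times\Omega:\rho(z,w)=0\}$, which is nonempty, and
let $L_w=\{z:\rho(z,w)=0\}$.

Fix $(z_0,w_0)\in\Sigma$. As $w$ runs through $\Omega\cap L_{z_0}$, the $L_w$
are distinct hyperplanes through $z_0$, and the right side of \eqref{clear}
vanishes for $z\in L_w\cap\Omega$. By Lemma \ref{hyper},
$$
\sum_lC_{il}(z_0,\bar w)\,\overline{h_l(w)}=0,\qquad 1\le i\le r,
$$
for all but finitely many $w\in\Omega\cap L_{z_0}$. This set is a ball of
dimension $d-1\ge1$, so there are no exceptions, by continuity. Thus
$\sum_lC_{il}(z,\bar w)\overline{h_l(w)}=0$ on $\Sigma$. The same argument with
the two variables exchanged, applied to $h_1,\dots,h_s$, now shows that every
$C_{il}(z,\bar w)$ vanishes on $\Sigma$.

In the coordinates $(z,\bar w)$, the set $\Sigma$ is a nonempty open subset of
the irreducible quadric $\rho=0$. Hence $\rho$ divides every $C_{il}$.
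Cancelling $\rho$ in \eqref{clear}, we see that $p_1(z)\overline{p_2(w)}R(z,w)$
has finite rank. By the determinant criterion, so does $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency. By \eqref{defectfn}, $D_{H_\nu}$ is the projection onto the
constants. If $\nu=d+1$ and $\dim\M^\perp<\infty$, then $D_{H_\nu}-D_\M$ is a
finite sum of operators of finite rank.

Necessity. Let $\M\ne0$ have finite defect, and take $\Omega$ and $\xi_0$ from
Proposition \ref{cont}. By \eqref{q}, the kernel $\rho^\nu q=1-D$ has finite
rank on $\B$.

\emph{Case 1: $\nu=d+1$.} Here $\rho^{d+1}q$ is a kernel on $\B\cup\Omega$, and
it has finite rank by analytic continuation. Applying Lemma \ref{divide} $d+1$
times, we find that $q$ has finite rank on $\Omega$, and hence on $\B$. The
functions $q(\cdot,w)=QK_w$, $w\in\B$, span a dense subspace of $\M^\perp$. So
$\dim\M^\perp<\infty$.

\emph{Case 2: $d<\nu<d+1$.} For fixed $w\in\B$, the function
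$1-D(\cdot,w)=\rho(\cdot,w)^\nu q(\cdot,w)$ extends holomorphically to a
neighbourhood of $\xi_0$. These functions span a finite-dimensional space, and
$1-D$ is Hermitian. Therefore $1-D(z,z)=\sum_i\pm|g_i(z)|^2$, a finite sum with
each $g_i$ holomorphic near $\xi_0$. For $\xi\in\pB$ close to $\xi_0$, both
$q(r\xi,r\xi)$ and $(1-r^2)^\nu q(r\xi,r\xi)$ thus extend analytically across
$r=1$. Since $\nu$ is not an integer, $q(r\xi,r\xi)$ vanishes identically in
$r$. So $QK_z=0$ for all $z$ in a nonempty open subset of $\B$, which gives
$\M=H_\nu$.
\end{proof}

\begin{rem}
The classification in \cite[Theorem 1.5]{WZZ2} holds for vector-valued modules.
Theorem \ref{main} does not extend in that way. Let $\M$ be the closure of
$\{(z_1p,\dots,z_dp):p\in\Pd\}$ in $L^2_a(\B)\otimes\C^d$. Since
$$
\int_{\B}|z^\alpha|^2|z|^2dv=\frac d{|\alpha|+d+1}\int_{\pB}|\xi^\alpha|^2d\sigma,
$$
the reproducing kernel of $\M$ is the matrix with entries
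$z_i\bar w_l\,(d+1-\ip zw)/(d\rho^{d+1})$. Hence $\M$ has finite defect. For
$d\ge2$ it is not a finite-codimensional submodule of $L^2_a(\B)\otimes E$ for
any subspace $E\subset\C^d$.
\end{rem}

\section{The finite defect problem: the Hardy case}

From now on $\nu=d$, so that $\Ber$ is the invariant Poisson integral.

\begin{proof}[Proof of Theorem \ref{hardy1}]
Take $A$ and $\delta$ from Proposition \ref{present}. By Fatou's theorem
\cite[Section 5.4]{Ru}, \eqref{star} gives $A=(AJF^*)F$ almost everywhere on
$\pB$. The left side has rank $j$ almost everywhere, and the right side has
rank at most one. Hence $j=1$. By \eqref{dF}, $F=GA$ with $G=f_1/\delta$ and
$A=(a_1,\dots,a_n)$. Substituting this, we get $A=|G|^2(AJA^*)A$, so that
$|G|^2AJA^*=1$ almost everywhere. Finally, \eqref{FJF} shows that each $PK_w$
belongs to the submodule generated by the $f_i$. Therefore the $f_i$ generate
$\M$.
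\end{proof}

In Lemma \ref{limit} the measure was carried by the open ball, and this
controlled the scalar factor. On the sphere there is much more freedom, because
of the following theorem. We write $\Pi$ for the Poisson integral.

\begin{thm}[Aleksandrov \cite{Al}]\label{alex}
For every positive lower semicontinuous $\phi\in L^1(\sigma)$ there is a
positive singular measure $\tau$ on $\pB$ such that $\Pi[\phi\,\sigma-\tau]$ is
pluriharmonic.
\end{thm}

Fix $2\le k\le d-1$. Write $z'=(z_1,\dots,z_k)$ and
$\alpha'=(\alpha_1,\dots,\alpha_k)$. Apply Theorem \ref{alex} to the function
$\phi$ which equals $1-\log|\xi'|$ for $\xi'\ne0$ and equals $1$ for $\xi'=0$.
Choose $h\in\operatorname{Hol}(\B)$ with
$\operatorname{Re}h=\Pi[\phi\,\sigma-\tau]-1$, and put $G=e^h$. Then $G$ has no
zeros, and
\begin{equation}\label{G}
\log|G|\le\Pi[-\log|\xi'|]\ \text{ on }\B,\qquad
|G(\xi)|=|\xi'|^{-1}\ \text{ a.e. on }\pB .
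\end{equation}

\begin{lem}\label{examples}
Let $1\le s\le k$. The functions $G^sz^\alpha$ with $|\alpha'|>s-k$ belong to
$H^2(\B)$, and their closed linear span $\M_s$ is a submodule of finite defect.
For $s=1$, the function \eqref{defectfn} is
\begin{equation}\label{D1}
D(z,w)=G(z)\overline{G(w)}\Big(\ip{z'}{w'}+\frac{k-1}{d-1}\big(1-\ip zw\big)\Big).
\end{equation}
\end{lem}

\begin{proof}
Put $e_s(x)=(x+k-1)(x+k-2)\cdots(x+k-s)$. For $|\alpha'|>s-k$, polar
coordinates in $z'$ give
$$
\pi^{-d}\int_{\C^d}|z^\alpha|^2|z'|^{-2s}e^{-|z|^2}dx\,dy
=\alpha!\,\frac{\Gamma(|\alpha'|+k-s)}{\Gamma(|\alpha'|+k)}
=\frac{\alpha!}{e_s(|\alpha'|)},
$$
where $dx\,dy$ is Lebesgue measure. Computing the same integral in polar
coordinates in $z$, we obtain
\begin{equation}\label{moments}
\int_{\pB}|\xi^\alpha|^2|\xi'|^{-2s}d\sigma
=\frac{(d-1)!\,\alpha!}{(|\alpha|+d-1-s)!\;e_s(|\alpha'|)} .
\end{equation}
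By \eqref{G}, the inequality $\log|z^\alpha|\le\Pi[\log|\xi^\alpha|]$ and
Jensen's inequality, $|G^sz^\alpha|^2\le\Pi[\,|\xi^\alpha|^2|\xi'|^{-2s}]$.
Hence $G^sz^\alpha\in H^2(\B)$. By \eqref{G} these functions are mutually
orthogonal, with squared norms \eqref{moments}. Their closed span is clearly a
submodule.

An index $\alpha$ is excluded only when $s=k$ and $\alpha'=0$, and then
$e_s(|\alpha'|)=0$. So the reproducing kernel of $\M_s$ equals
$G(z)^s\overline{G(w)}{}^s$ times
$$
\sum_{\alpha\in\mathbb N^d}\frac{(|\alpha|+d-1-s)!}{(d-1)!\,\alpha!}\,
e_s(|\alpha'|)\,z^\alpha\bar w^\alpha
=\frac{(d-1-s)!}{(d-1)!}\,e_s(R')\,\rho(z,w)^{s-d},
$$
where $R'=\sum_{i\le k}z_i\,\partial/\partial z_i$. Since $e_s$ has degree $s$,
the right side is $\rho^{-d}$ times a polynomial in $(z,\bar w)$. By
\eqref{defectfn}, $\M_s$ has finite defect. For $s=1$, we have
$R'\rho^{1-d}=(d-1)\ip{z'}{w'}\rho^{-d}$, which gives \eqref{D1}.
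\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy2}]
We first record two facts about a submodule $\N$ of finite codimension. Its
common zero set in $\B$ is finite, because kernel functions at distinct points
are linearly independent. If this set is empty, then $\N=H^2(\B)$. Indeed,
otherwise the operators $M_{z_i}^*$ have a joint eigenvector in $\N^\perp$, and
every joint eigenvector is a multiple of some $K_w$ with $w\in\B$.

(1) Since $k\ge2$, the submodule $\M_1$ is generated by $G$. As
$0<\frac{k-1}{d-1}<1$, the second factor in \eqref{D1} is a combination of
$1,z_1\bar w_1,\dots,z_d\bar w_d$ with nonzero coefficients. So $D_{\M_1}$ has
rank $d+1$.

Suppose that $T:\N\to\M_1$ is a bounded invertible module map, where $\N$ has
finite codimension. Then $g=T^{-1}G$ generates $\N$. The zero set of $g$ is
finite, hence empty because $d\ge2$, and so $\N=H^2(\B)$. Since $|G|\ge1$ on
$\pB$, we have $\M_1\subset G\,H^2(\B)$. Write $T1=G\psi$ with
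$\psi\in H^2(\B)$. Then $Tf=G\psi f$ for polynomials $f$, and by pointwise
convergence for all $f\in H^2(\B)$. In particular $\psi g=1$.

The function $\Ber(|G\psi|^2)(z)=\|Tk_z\|^2$ is bounded above and away from
zero. By Fatou's theorem and \eqref{G}, $\log|\psi|-\log|\xi'|$ is essentially
bounded on $\pB$. For almost every $\xi$, the slices of $\psi$ and $1/\psi$ on
the disc through $\xi$ both belong to $H^2(\mathbb D)$, so they are outer.
Therefore
$$
\log|\psi(0)|=\frac1{2\pi}\int_0^{2\pi}\log|\psi(e^{i\theta}\xi)|\,d\theta
=\log|\xi'|+O(1)
$$
for almost every $\xi$. This is impossible, since $k<d$ and $\log|\xi'|$ is not
essentially bounded. So $\M_1$ is not similar to a submodule of finite
codimension. In particular it is not of the form $\eta\N$, because $\eta\N$ is
unitarily equivalent to $\N$.

(2) The submodule $\M_k$ is generated by $G^kz_1,\dots,G^kz_k$. Its common zero
set is $\{z\in\B:z'=0\}$, which has dimension $d-k$, and $1\le d-k\le d-2$. The
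common zero set of $\eta\N$ is the union of a finite set and the zero set of
$\eta$, so it is finite or has dimension $d-1$. Hence $\M_k$ is not of this
form.
\end{proof}

\end{document}
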